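\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Can}{\ensuremath{\mathsf{Can}}}
\newcommand{\Bit}{\ensuremath{\mathsf{Bit}}}
\newcommand{\Reg}{\ensuremath{\mathsf{Reg}}}
\newcommand{\W}{\ensuremath{\mathsf{W}}}
\newcommand{\WCC}{\ensuremath{\mathsf{WCC}}}
\newcommand{\ACb}{\ensuremath{\mathsf{AC}_{\omega 2}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Cantor's theorem and constructive mathematics]{Cantor's theorem and constructive mathematics: the exact strength of the Gelfand and Stone-Yosida representation theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

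\begin{abstract}
We determine how much choice is needed for the Stone-Yosida representation theorem for separable normable Riesz spaces, which Coquand and Spitters proved from dependent choice. Constructively, it is equivalent to Cantor's theorem that for every sequence of reals there is a real apart from all its terms. So are the Gelfand representation theorem, and even the existence of a single representation for Riesz spaces with two generators. The number two is optimal, and we also find the exact strength for one generator. Cantor's theorem is strictly weaker than binary countable choice, but it follows neither from weak countable choice nor from the coincidence of the Dedekind and Cauchy reals.
\end{abstract}
\maketitle

\section{Introduction}

This paper measures the distance between the pointfree and the pointwise representation theory of Riesz spaces. The pointfree theorems need no choice~\cite{Coq05,BM06}. Coquand and Spitters~\cite[Theorem~3]{CS08} used dependent choice to obtain the pointwise Stone-Yosida theorem for separable normable Riesz spaces, and asked whether points of the spectrum can be constructed without choice. Lubarsky and Richman~\cite{LR10,Lub10} showed that they cannot, and in~\cite{LR09} they translated the problem into one about ideals in trees of dyadic intervals. It is routine to replace dependent choice by countable choice, but there remains a wide gap between these upper bounds and the known consequences, such as the existence of complex square roots.

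We close this gap. The Stone-Yosida theorem is \emph{equivalent} to Cantor's theorem: for every sequence of reals there is a real apart from all its terms. The main work is to derive Cantor's theorem from the bare existence of one representation, for Riesz spaces with only two generators. With one generator a representation always exists, and the Stone-Yosida theorem is equivalent to a strictly weaker principle. The Gelfand theorem, and the existence of an approximate eigenvalue of a normal operator, are again equivalent to Cantor's theorem.

Section~\ref{sec:riesz} proves the Stone-Yosida theorem from Cantor's theorem. Section~\ref{sec:compact} contains the converse, Theorem~\ref{thm:main}, and the case of one generator. Section~\ref{sec:operators} treats operators on a Hilbert space. In Section~\ref{sec:choice} we separate the principles involved by means of sheaf models.

Except in that last section we reason intuitionistically, and the arguments are valid in any topos with a natural numbers object. We use unique choice and finitely many choices at a time, but no other choice unless it is stated. Real numbers are Dedekind reals. Completeness and completions are understood in the choice-free sense of Richman~\cite{Ric00}: a point is given by inhabited sets $S_\eps$ of approximations such that elements of $S_\eps$ and $S_{\eps'}$ are at distance at most $\eps+\eps'$.

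\section{Riesz spaces}\label{sec:riesz}

\subsection{General definitions}

We use the terminology of~\cite{CS08}. Riesz spaces are over $\Q$ and have a strong unit $1$, and we identify $q\in\Q$ with $q\cdot 1$. A \emph{representation} of $R$ is a linear map $\sigma:R\to\R$ preserving $1$ and $\vee$. The set of representations is the \emph{spectrum} $\Sigma$.

\begin{definition}
A Riesz space $R$ is \emph{normable} if for each $a\in R$ the set $\{q : \exists q'<q.\ a\leq q'\}$ is the upper cut of a real number $\sup a$. A subset is \emph{dense} if for all $a$ and $\eps>0$ it contains $b$ with $|a-b|\leq\eps$. The space is \emph{separable} if it has a dense sequence. It is \emph{generated by $d$ elements} if these, together with $1$, generate a dense Riesz subspace.
\end{definition}

In a normable space $1\leq 0$ is false, $\sup(a+q)=\sup a+q$, and $\sup(a\vee b)=\sup a\vee\sup b$, see~\cite[Lemma~3]{CS08}. We put $\|a\|:=\sup|a|$. Every representation satisfies $\sigma(a)\leq\sup a$. A dense sequence $(a_n)$ gives $\Sigma$ the metric $\sum_n 2^{-n}(|\sigma(a_n)-\tau(a_n)|\wedge 1)$, for which the functions $\hat a(\sigma):=\sigma(a)$ are uniformly continuous. We write $C(\Sigma)$ for the uniformly continuous real functions.

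\begin{definition}
A separable normable Riesz space \emph{satisfies the Stone-Yosida theorem} if $\Sigma$ is complete and totally bounded, $\sup_\sigma|\hat a(\sigma)|=\|a\|$ for all $a$, and the functions $\hat a$ are dense in $C(\Sigma)$. It has \emph{enough points} if, whenever $\sup a>0$, there is $\sigma\in\Sigma$ with $\sigma(a)>0$.
\end{definition}

The next proposition is implicit in~\cite{CS08}. We give the proof to make clear that it needs no choice. Spaces $\R^d$ carry the maximum norm.

\begin{proposition}\label{prop:enough}
A separable normable Riesz space satisfies the Stone-Yosida theorem if and only if it has enough points.
\end{proposition}

\begin{proof}
The norm equality for $a^+$ gives enough points. Conversely, assume that there are enough points. Considering $a-q$ we get $\sup_\sigma\sigma(a)=\sup a$, and hence the norm equality. A coherent family of approximations in $\Sigma$ converges at each $a$, and the pointwise limit is a representation. So $\Sigma$ is complete.

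Fix $N$ and $\eta>0$, and write $\bar\sigma:=(\sigma(a_0),\dots,\sigma(a_N))$. For $q\in\Q^{N+1}$ put $e_q:=\bigvee_n|a_n-q_n|$, so that $\sigma(e_q)=|\bar\sigma-q|$. Take a finite set of rational vectors that comes within less than $\eta$ of each point of a box containing all $\bar\sigma$. For each of them decide whether $\sup(-e_q)<-\eta$ or $\sup(-e_q)>-2\eta$, and let $G$ consist of those of the second kind. For $q\in G$ choose $\sigma_q$ with $|\bar\sigma_q-q|<2\eta$. Every $\sigma$ satisfies $|\bar\sigma-q|<\eta$ for some $q\in G$. Hence $\Sigma$ is totally bounded.

Let $f\in C(\Sigma)$ and $\eps>0$. As $f$ is bounded and uniformly continuous, there are $N$ and a rational $L>0$ with $|f(\sigma)-f(\tau)|\leq\eps+L|\bar\sigma-\bar\tau|$. Take $G$ as above for $\eta=\eps/L$, and rationals $r_q$ within $\eps$ of $f(\sigma_q)$. Then $r_q-L\sigma(e_q)\leq f(\sigma)+4\eps$ for all $q\in G$, and $r_q-L\sigma(e_q)\geq f(\sigma)-6\eps$ if $|\bar\sigma-q|<\eta$. So $b:=\bigvee_{q\in G}(r_q-Le_q)$ satisfies $|\hat b-f|\leq6\eps$.
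\end{proof}

\subsection{Cantor's theorem}

Two reals $x,y$ are \emph{apart} if $x<y$ or $y<x$. We consider the following principles.

\begin{description}
\item[\Can] For every sequence $(x_n)$ of reals there is a real apart from every $x_n$.
\item[\Bit] For every sequence $(x_n)$ of reals there is a binary sequence $\gamma$ such that $x_n<1$ if $\gamma_n=0$, and $x_n>0$ if $\gamma_n=1$.
\item[\Reg] Every real $x$ is \emph{regular}: there is a sequence of rationals $(q_n)_{n\geq1}$ with $|x-q_n|\leq 1/n$.
\item[\W] For every real $r$ there is a binary sequence $\lambda$ such that $r<2^{-n}$ if $\lambda_n=0$, and $r>0$ if $\lambda_n=1$.
\end{description}

In \W\ we may replace $2^{-n}$ by any given sequence of positive rationals, and it suffices to consider $0\leq r\leq1/2$. We write \ACb\ for choice from a sequence of inhabited subsets of $\{0,1\}$. The \emph{weak countable choice} \WCC\ of Bridges, Richman and Schuster~\cite{BRS00} is choice from a sequence of inhabited sets $A_n$ such that, for $n\neq m$, either $A_n$ or $A_m$ is a singleton. It suffices for the fundamental theorem of algebra.

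The following lemma collects familiar arguments, see~\cite{BH24,LR09,BRS00}.

\begin{lemma}\label{lem:principles}
$\ACb\Rightarrow\Bit\Leftrightarrow\Can\Rightarrow\Reg\Rightarrow\W$, and $\WCC\Rightarrow\W$.
\end{lemma}

\begin{proof}
The first implication is clear, and so is $\Reg\Rightarrow\W$.

Assume \Bit. Applying it to the numbers $(x_n-p)/(q-p)$ we decide in advance, for all $n$ and all rationals $p<q$, whether $x_n>p$ or $x_n<q$. Now define nested rational intervals. At stage $n$ let $[p,q]$ be the middle fifth of the current interval. Keep the first fifth if the decision was $x_n>p$, and the last fifth otherwise. The common point is apart from every $x_n$.

Assume \Can, and take $\theta$ apart from all $kx_n+q$, where $k\geq1$ and $q\in\Q$. Adding a rational we may assume $0<\theta<1$. Comparing $x_n$ with $\theta$ gives \Bit. Moreover, $kx_0-\theta$ is apart from every integer, so it has an integer part $j_k$, and $|x_0-j_k/k|\leq2/k$. This gives \Reg.

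Finally, \WCC\ applies to the sets $\{0:r<4^{-n}\}\cup\{1:r>4^{-n}/2\}$.
\end{proof}

\subsection{Points of the spectrum}

We replace the dependent choices of~\cite{CS08} by a decidable test.

\begin{lemma}\label{lem:test}
Let $R_0=\{b_0,b_1,\dots\}$ be a dense Riesz subspace of $R$ containing $1$. Let $T$ be a decidable subset of $R_0$ that has no element $\leq0$, and such that for $u,v\in R_0$, if $u\vee v\in T$, then $u\in T$ or $v\in T$. Then for each $c\in T$ there is a representation $\sigma$ of $R$ with $\sigma(c)\geq0$.
\end{lemma}

\begin{proof}
Fix an integer $M\geq1$ with $c\leq M$, and put $c_0:=c$. The join of $c_n\wedge(M+b_n)$ and $c_n\wedge(M-b_n)$ is $c_n$. Let $c_{n+1}$ be the first of these two elements that belongs to $T$. Define
\[ P:=\{b\in R : c_n^+\leq k\,b^+\text{ for some }n,k\in\N\}. \]
This set is upward closed, and closed under $\wedge$ and under multiplication by positive rationals. It contains $c$ and $1$, and has no element $\leq0$.

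Let $b\in R$ and let $p<q$ be rational. Put $\delta:=(q-p)/4$ and $k:=M/\delta$. Take $b'\in R_0$ with $|b-(p+q)/2-b'|\leq\delta$, and $n$ with $b_n=kb'$. Then $M+b_n\leq k(b-p)$ and $M-b_n\leq k(q-b)$. Hence $b-p\in P$ or $q-b\in P$. On the other hand, if $p,q$ are any rationals with $b-p\in P$ and $q-b\in P$, then $p<q$, since $(b-p)\wedge(q-b)\leq(q-p)/2$. So there is a unique real $\sigma(b)$ such that $b-p\in P$ for all $p<\sigma(b)$ and $q-b\in P$ for all $q>\sigma(b)$.

The map $\sigma$ is monotone, $\sigma(1)=1$, $\sigma(-b)=-\sigma(b)$ and $\sigma(c)\geq0$. It preserves $\wedge$ because $P$ is closed under $\wedge$. From $2((b-p)\wedge(b'-p'))\leq b+b'-p-p'$ we get $\sigma(b+b')\geq\sigma(b)+\sigma(b')$, and changing signs gives equality.
\end{proof}

The test is obtained by cutting at a level that avoids countably many values, a device that is common in Bishop's work~\cite{BB85}.

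\begin{theorem}\label{thm:SY}\textup{[\Can]}
Every separable normable Riesz space satisfies the Stone-Yosida theorem.
\end{theorem}

\begin{proof}
Let $R_0$ be the countable Riesz subspace generated by $1$ and a dense sequence, and let $\sup a>0$. Take $\theta$ apart from $\sup b$ for all $b\in R_0$. Since $R_0$ contains the rationals, we may assume $0<\theta<\frac14\sup a$. Then $T:=\{b\in R_0:\sup b>\theta\}$ satisfies the hypotheses of Lemma~\ref{lem:test}. Take a rational $r$ with $0<r<\frac14\sup a$, and $a'\in R_0$ with $|a-a'|\leq r$. Then $a'-2r\in T$, so there is $\sigma$ with $\sigma(a')\geq2r$, whence $\sigma(a)\geq r$. Now apply Proposition~\ref{prop:enough}.
\end{proof}

The question in~\cite[Section~5.1]{CS08} was also asked for discrete countable Riesz spaces, a case that the counterexample of~\cite{Lub10} does not cover. Here no choice is needed.

\begin{corollary}
A countable Riesz space with decidable equality and $1\neq0$ is normable and satisfies the Stone-Yosida theorem.
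\end{corollary}

\begin{proof}
The order is decidable, since $a\leq b$ means $a\vee b=b$. So the cuts defining $\sup a$ are located, and Lemma~\ref{lem:test} applies to $T:=\{b:\neg(b\leq0)\}$. If $0<r<\sup a$, then $a-r\in T$.
\end{proof}

\section{Formal compact sets}\label{sec:compact}

\subsection{Approximations}

To prove a converse we use compact sets that are given only by their approximations, as in~\cite{Ric00,LR10,Lub10}. Let $I:=[0,1]$. A \emph{figure} in $I^d$ is the set of rational points on an inhabited finite union of segments with rational endpoints. A segment may be a single point.

\begin{definition}
A \emph{formal compact set} $K$ in $I^d$ is a family of inhabited sets $K_\eps$ of figures, for rational $\eps>0$, such that members of $K_\eps$ and $K_{\eps'}$ are at Hausdorff distance at most $\eps+\eps'$. For uniformly continuous $f$ and $z\in\R^d$, we write $\sup_Kf$ and $d_K(z)$ for the limits of $\sup_Ff$ and $d(z,F)$, as $F\in K_\eps$ and $\eps\to0$. A \emph{point} of $K$ is a $z$ with $d_K(z)=0$.
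\end{definition}

Our examples arise as follows. Let $X_0$ be dense in a metric space $X$, and let $x'\mapsto F(x')$ be a uniformly continuous map from $X_0$ to figures. Each $x\in X$ determines a formal compact set $K(x)$, whose approximations are the figures $F(x')$ with $x'$ sufficiently close to $x$. If $z$ is a point of $K(x)$, then there are $x'\in X_0$ and $z'\in F(x')$ with $(x',z')$ arbitrarily close to $(x,z)$.

A \emph{term} is an expression built from $1$ and the coordinates $\xi_1,\dots,\xi_d$ by the Riesz space operations. It defines a Lipschitz function on $I^d$.

\begin{lemma}\label{lem:RK}
For each formal compact set $K$ in $I^d$ there is a normable Riesz space $R_K$, generated by $\xi_1,\dots,\xi_d$, with $\sup f=\sup_Kf$ for every term $f$. If $\sigma$ is a representation of $R_K$, then $z:=(\sigma(\xi_1),\dots,\sigma(\xi_d))$ is a point of $K$.
\end{lemma}

\begin{proof}
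Order the terms by $f\leq g$ if $\sup_K(f-g)\leq0$, and identify $f$ and $g$ if $\sup_K|f-g|=0$. The functional $\sup_K$ is sublinear and preserves $\vee$, so this is a Riesz space as required. For $t\in\Q^d$ and $f:=-\bigvee_i|\xi_i-t_i|$ we have $-|z-t|=\sigma(f)\leq\sup_Kf=-d_K(t)$. Letting $t$ approach $z$ gives $d_K(z)=0$.
\end{proof}

\subsection{The plane}

We derive \Bit\ in two steps, each of which uses one point of a formal compact set in $I^2$. The first set is a piece of the topologist's sine curve.

\begin{proposition}\label{prop:sine}
If every formal compact set in $I^2$ has a point, then \W\ holds.
\end{proposition}

\begin{proof}
Let $\zeta:(0,1]\to I$ be linear on each $[2^{-k-1},2^{-k}]$, with $\zeta(2^{-k})=1$ for even $k$ and $\zeta(2^{-k})=0$ for odd $k$. For rational $r\in(0,1]$ put
\[ F(r):=\{(\zeta(y),y) : y\in\Q,\ r/4\leq y\leq r\}. \]
The interval $[r/4,r]$ contains some $[2^{-k-1},2^{-k}]$, so $F(r)$ is within Hausdorff distance $r$ of $I\times\{0\}$. Since $\zeta$ is Lipschitz on each $[\delta,1]$, it follows that $F$ is uniformly continuous.

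Let $r\in I$ be real and let $(s,y)$ be a point of $K(r)$. Then $r/4\leq y\leq r$. Either $s<1$ or $s>0$. Suppose $s<1$ and let $k$ be even. We have $\zeta>(1+s)/2$ on a neighbourhood of $2^{-k}$, and all approximations $(\zeta(y'),y')$ close to $(s,y)$ have $y'$ outside this neighbourhood. So $y$ is apart from $2^{-k}$. Similarly, if $s>0$, then $y$ is apart from $2^{-k}$ for every odd $k$. Given $n$, let $k\in\{n+2,n+3\}$ have the appropriate parity. Put $\lambda_n:=0$ if $y<2^{-k}$, and $\lambda_n:=1$ if $y>2^{-k}$.
\end{proof}

The second set is a part of the complete bipartite graph on two Cantor sets, drawn in the plane with straight edges. It was suggested by the classical open maps from curves onto spaces of higher dimension, see~\cite{Wil72}. For $n\geq0$ put
\[ a_n:=16^{-4^n},\qquad b_n:=16^{-2\cdot4^n}. \]
In this subsection $\alpha$ and $\beta$ range over binary sequences that are eventually zero, and $A(\alpha):=\sum\alpha_na_n$, $B(\beta):=\sum\beta_nb_n$. We use only the following properties, which are symmetric in $a$ and $b$.
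\begin{enumerate}[(i)]
\item $a_n,b_n\leq2^{-n-4}$, $\ \sum_{k>n}a_k\leq a_n/16$, and $\sum_{k>n}b_k\leq b_n/16$.
\item The ratios $a_n/b_m$, for distinct pairs $(n,m)$, are distinct integer powers of $16$.
\end{enumerate}
Property (ii) holds because an integer $2^i-2^j$ with $i\neq j$ determines $i$ and $j$.

For $t\in I$ define the \emph{weights} $w(t,0):=2\wedge4(1-t)$ and $w(t,1):=2\wedge4t$. Their maximum is $2$. To prove \Bit\ it suffices, for each $x\in I^\N$, to find $\gamma$ with $w(x_n,\gamma_n)>0$ for all $n$.

\begin{lemma}\label{lem:graph}
For each $x\in I^\N$ there is a formal compact set $K(x)$ in $I^2$ such that each of its points $(s,y)$ has the following property. For all $k$ and $\eps>0$ there are $\alpha,\beta$ with $|y-sA(\alpha)-(1-s)B(\beta)|<\eps$ and
\[ w(x_n,\alpha_n)>s-\eps,\qquad w(x_n,\beta_n)>1-s-\eps\qquad\text{for all }n\leq k. \]
\end{lemma}

\begin{proof}
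First let $x$ be rational and eventually zero. Such sequences are dense in $I^\N$ for the product metric. Put $w_x(\alpha):=\min_nw(x_n,\alpha_n)$. Call a triple $(s,\alpha,\beta)$, with $s\in I\cap\Q$, \emph{admissible} if
\begin{equation}\label{eq:adm}
s\leq w_x(\alpha)\wedge(w_x(\beta)-1)\qquad\text{or}\qquad 1-s\leq w_x(\beta)\wedge(w_x(\alpha)-1).
\end{equation}
Thus edges grow towards a vertex as its weight increases from $0$ to $1$, and only after that do edges start to grow out of it. In both cases of~\eqref{eq:adm},
\begin{equation}\label{eq:valid}
w_x(\alpha)\geq s\qquad\text{and}\qquad w_x(\beta)\geq1-s.
\end{equation}
Let $F(x)$ be the set of all $(s,\,sA(\alpha)+(1-s)B(\beta))$ with $(s,\alpha,\beta)$ admissible. Some sequence has weight $2$, so $F(x)$ is inhabited. Only finitely many sequences have positive weight. By~\eqref{eq:valid}, a sequence of weight $0$ can occur only with coefficient $0$, and it may then be replaced by one of weight $2$. So $F(x)$ is a figure.

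We show that $F$ is uniformly continuous. Let $\eta\in(0,1)$ be rational, and suppose that $|x_n-x'_n|\leq\eta/4$ for $n\leq N$. For any $\alpha$, let $\alpha'$ agree with $\alpha$ up to $N$ and continue with bits of weight $2$ for $x'$. Then $w_{x'}(\alpha')\geq w_x(\alpha)-\eta$. Let $(s,\alpha,\beta)$ be admissible for $x$. By symmetry we may assume that the first case of~\eqref{eq:adm} holds.

If $s\geq\eta$, then $(s-\eta,\alpha',\beta')$ satisfies the first case for $x'$. If $s<\eta$, take $\alpha^*$ with $w_{x'}(\alpha^*)=2$. Since $w_x(\beta)\geq1$, we have $w_{x'}(\beta')\geq1-\eta$, so $(\eta,\alpha^*,\beta')$ satisfies the second case for $x'$. Either way the corresponding point of the plane has moved by at most $2\eta+2^{-N}$. Exchanging $x$ and $x'$, we see that $F(x)$ and $F(x')$ are within this Hausdorff distance.

Hence $K(x)$ is defined for all $x\in I^\N$, and the stated property follows from~\eqref{eq:valid} by approximation.
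\end{proof}

It remains to read off the bits from a point. The difficulty is that edges cross. By (ii), however, the edges at each $s$ fall into two classes, within each of which they do not cross, and \W\ lets us pass from one class to the other.

\begin{proposition}\label{prop:decode}\textup{[\W]}
If $K(x)$ has a point, then there is a binary sequence $\gamma$ with $w(x_k,\gamma_k)>0$ for all $k$.
\end{proposition}

\begin{proof}
Let $(s,y)$ be a point. Either $s<2/3$ or $s>1/3$, and by symmetry we may assume the former. Put $u:=s/(1-s)\in[0,2]$ and $v:=y/(1-s)$. By Lemma~\ref{lem:graph}, for all $k$ and $\eps>0$ there are $\alpha,\beta$ with
\begin{equation}\label{eq:approx}
|v-uA(\alpha)-B(\beta)|<\eps,\qquad w(x_m,\beta_m)>\tfrac14\quad\text{for }m\leq k.
\end{equation}
Let $\varphi:\R\to I$ be piecewise linear, equal to $1$ on $[1/2,2]$ and to $0$ outside $(1/3,3)$. Put $\varphi_m:=\max_n\varphi(ua_n/b_m)$. For each $m$ the terms with large $n$ vanish, so this is a real number. By (ii), and since $16>9$, if $\varphi_m>0$, then $\varphi_{m'}=0$ for all $m'\neq m$. For $i=0,1$ define
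\[ c_i(\alpha,\beta):=|v-uA(\alpha)-B(\beta)|+\sum_m2^{-m}\Bigl(\bigl(\tfrac14-w(x_m,\beta_m)\bigr)^++\varphi_m\,|\beta_m-i|\Bigr). \]
This function is uniformly continuous in the binary sequences $\alpha,\beta$, so it has an infimum $J_i\geq0$.

We claim that $J_0\wedge J_1=0$. Given $k$ and $\eps$, take $\alpha,\beta$ as in~\eqref{eq:approx}. Either $\varphi_m<\eps$ for all $m\leq k$, and we put $i:=0$, or $\varphi_m>0$ for some $m\leq k$, and we put $i:=\beta_m$. In both cases $c_i(\alpha,\beta)\leq3\eps+2^{-k+1}$. This proves the claim.

Next fix $i$ and $k$, and suppose that $c_i(\alpha,\beta)$ and $c_i(\alpha',\beta')$ are both less than $b_k/16$. Then $(\frac14-w(x_k,\beta_k))^+<1/16$, so $w(x_k,\beta_k)>0$. We claim that $\beta_k=\beta'_k$. If not, let $m\leq k$ be the first index where $\beta$ and $\beta'$ differ. By (i), $|B(\beta)-B(\beta')|$ is within $b_m/16$ of $b_m$. It is also within $b_k/8\leq b_m/8$ of $u|A(\alpha)-A(\alpha')|$. Therefore
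\[ \tfrac{13}{16}\,b_m\leq u\,|A(\alpha)-A(\alpha')|\leq\tfrac{19}{16}\,b_m. \]
So $\alpha$ and $\alpha'$ differ, at a first index $n$, and (i) gives $\frac{13}{17}\leq ua_n/b_m\leq\frac{19}{15}$. Hence $\varphi_m=1$. One of $\beta_m,\beta'_m$ differs from $i$, so the corresponding value of $c_i$ is at least $2^{-m}>b_k/16$, a contradiction.

Now apply \W\ to $J_0$. We get $\lambda$ such that $J_0<b_k/16$ if $\lambda_k=0$, while $J_0>0$, and so $J_1=0$, if $\lambda_k=1$. Thus for each $k$ there are pairs with $c_{\lambda_k}(\alpha,\beta)<b_k/16$. They all have the same bit $\beta_k$, and we let $\gamma_k$ be this bit.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}[1.]
\item Cantor's theorem \Can;
\item every separable normable Riesz space satisfies the Stone-Yosida theorem;
\item every separable normable Riesz space has a representation;
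\item every normable Riesz space generated by two elements has a representation;
\item every formal compact set in $I^2$ has a point.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:SY} gives $1\Rightarrow2$. The implications $2\Rightarrow3\Rightarrow4$ are clear, and $4\Rightarrow5$ follows from Lemma~\ref{lem:RK}. Assume 5. Then \W\ holds by Proposition~\ref{prop:sine}, so \Bit\ holds by Lemma~\ref{lem:graph} and Proposition~\ref{prop:decode}, and \Can\ by Lemma~\ref{lem:principles}.
\end{proof}

\subsection{The line}

With one generator the situation is different. After an affine change we may assume that the generator lies between $0$ and $1$.

\begin{lemma}\label{lem:one}
Let $R$ be normable and generated by $a$, with $0\leq a\leq1$. There is a formal compact set $K$ in $I$ with $\sup f(a)=\sup_Kf$ for every term $f$. Each point $t$ of $K$ gives a representation with $\sigma(f(a))=f(t)$.
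\end{lemma}

\begin{proof}
For a finite set $F$ of rationals put $u_F:=\bigwedge_{t\in F}|a-t|$. Let $K_\eta$ consist of the inhabited finite $F\subseteq I\cap\Q$ such that $u_F\leq\eta$ and $\sup(-|a-t|)>-\eta$ for all $t\in F$.

To see that $K_\eta$ is inhabited, take a grid $G$ in $I$ of mesh at most $\eta$. By distributivity and the inequality $(a-t)\wedge(t'-a)\leq(t'-t)/2$, we have $u_G\leq\eta/2$. For each $t\in G$ decide whether $\sup(-|a-t|)>-\eta$ or $\sup(-|a-t|)<-\eta/2$, and let $F$ consist of those of the first kind. The others satisfy $|a-t|\geq\eta/2+\delta$ for some $\delta>0$. So $F$ is inhabited and $(u_F-\eta/2)^+\wedge\delta=0$. Since $1$ is a strong unit, $u_F\leq\eta/2$.

By induction, each term $f$ has a constant $L$ with $|f(a)-f(t)|\leq L|a-t|$ for all rational $t$. For $F\in K_\eta$ this gives $|\sup f(a)-\max_Ff|\leq L\eta$. Taking for $f$ the distance to $F'\in K_{\eta'}$, for which $L=1$, we see that $F$ and $F'$ are within Hausdorff distance $\eta+\eta'$. So $K$ is as required. If $t$ is a point, then $|f(t)|\leq\sup_K|f|=\|f(a)\|$. Hence $f(a)\mapsto f(t)$ is well defined and extends by continuity to $R$.
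\end{proof}

The middle part of the next proof follows the proof of Bishop's lemma in~\cite{BRS00}.

\begin{theorem}\label{thm:line}
Every normable Riesz space generated by one element has a representation. All such spaces satisfy the Stone-Yosida theorem if and only if \W\ holds.
\end{theorem}

\begin{proof}
Take $K$ as in Lemma~\ref{lem:one} and write $d:=d_K$. The number $\sup_K\xi_1$ is a point of $K$, which proves the first statement.

The function $d$ is $1$-Lipschitz, and for every real $t$,
\begin{equation}\label{eq:near}
d(t-d(t))\wedge d(t+d(t))=0.
\end{equation}
Indeed, any $F\in K_\eps$ contains $z$ such that $|z-t|$ is within $2\eps$ of $d(t)$, and $d(z)\leq\eps$.

Assume \W. We show that for every $c$ there is a point of $K$ within $2d(c)$ of $c$. Put $\delta:=d(c)$ and $e:=d(c+\delta)$. If $e>0$, then $c-\delta$ is a point by~\eqref{eq:near}. If $e<\delta$, then $c+\delta+e$ is a point. For if $d(c+\delta+e)>0$, then~\eqref{eq:near} gives $0=d(c+\delta-e)\geq\delta-(\delta-e)=e$, and so $d(c+\delta+e)=d(c+\delta)=0$.

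Apply \W\ to $e$ and to $\delta-e$, obtaining $\mu$ and $\nu$. Put $t_n:=c$ as long as $\mu_k=\nu_k=0$ for all $k\leq n$, in which case $\delta<2^{-n+1}$. Otherwise let $k$ be the first index at which this fails, and put $t_n:=c-\delta$ if $\mu_k=1$, and $t_n:=c+\delta+e$ if $\mu_k=0$. Then $|t_n-c|\leq2\delta$, $d(t_n)<2^{-n+1}$, and $|t_m-t_n|\leq2^{-n+2}$ for $m\geq n$. The limit is the required point.

It follows that $\sup_Kf$ is approached by the values of $f$ at points of $K$. By Lemma~\ref{lem:one} and density, $R$ has enough points, and Proposition~\ref{prop:enough} applies.

For the converse put $F(r):=\{jr\wedge1:j\in\N\}$ for rational $r\in(0,1/2]$. This figure is within $r$ of $I$, and for $r\geq\delta$ only $j\leq1+1/\delta$ matter. So $F$ is uniformly continuous. Let $r\in[0,1/2]$ be real. In $R_{K(r)}$ we have $\sup(\xi_1\wedge(1-\xi_1))\geq1/4$. If this space has enough points, then $K(r)$ has a point $y$ with $0<y<1$. Approximating $(r,y)$ by pairs $(r',jr')$ we find that $\Delta_k:=|y-(k+\frac12)r|\geq r/2$ for all $k\in\N$. Hence $0<y\leq(2k+2)\Delta_k$, so $r$ is apart from $y/(k+\frac12)$. Comparing $r$ with $y/(2^n+\frac12)$ defines $\lambda_n$.
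\end{proof}

\section{Algebras of operators}\label{sec:operators}

Hilbert spaces are assumed to contain a unit vector, and algebras to contain the identity. An operator $T$ is \emph{normable} if $\sup\{\|Tx\|:\|x\|\leq1\}$ exists. A complex number $\lambda$ is an \emph{approximate eigenvalue} of $T$ if $\|Tx-\lambda x\|$ takes arbitrarily small values on unit vectors.

\subsection{Gelfand representation}

Let $\mathcal A$ be a separable commutative C*-algebra of normable operators on a Hilbert space. It is shown in~\cite[Section~3.1]{CS08}, without choice, that its Hermitian part $R$ is a Riesz space in which products of positive elements are positive, and in which $|a|\leq q$ if and only if the operator norm of $a$ is at most $q$. So $R$ is separable and normable. Let $\Sigma$ be its spectrum.

Each $\sigma\in\Sigma$ is multiplicative~\cite[Theorem~4]{CS08}. Indeed, if $|b|\leq n$, then $|(a-q)b|\leq n|a-q|$, so $|\sigma(ab)-q\sigma(b)|\leq n|\sigma(a)-q|$, and we let $q$ approach $\sigma(a)$. Thus $\sigma$ extends to a $*$-homomorphism from $\mathcal A=R+iR$ to $\mathbb C$. We say that $\mathcal A$ \emph{satisfies the Gelfand theorem} if $\Sigma$ is complete and totally bounded, and the resulting $*$-homomorphism $\mathcal A\to C(\Sigma,\mathbb C)$ is isometric with dense range. Since $\|a\|^2=\|a^*a\|$, this holds as soon as $R$ satisfies the Stone-Yosida theorem.

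\subsection{Normal operators}

For a converse we must turn a formal compact set into an operator without using its points. We do so by means of an integral with full support.

\begin{lemma}\label{lem:integral}
Let $K$ be a formal compact set in $I^2$. There is a positive linear functional $\mu$ on $C(I^2)$ such that $\mu(1)=1$, $\mu(f)\leq\sup_Kf$, and $\mu(f)>0$ whenever $f\geq0$ and $\sup_Kf>0$.
\end{lemma}

\begin{proof}
Let $G_n$ be the set of centres of the dyadic squares of side $2^{-n}$. For $t\in G_n$ and $t'\in G_{n+1}$ put
\[ p(t,t'):=\bigl(2^{-n-1}-d_K(t')\bigr)^+\quad\text{if }|t-t'|\leq2^{-n+1}, \]
and $p(t,t'):=0$ otherwise. Put $S(t):=\sum_{t'}p(t,t')$. If $d_K(t)<2^{-n}$, then there are rational $z\in I^2$ within $2^{-n}$ of $t$ with $d_K(z)$ arbitrarily small. Each such $z$ is within $2^{-n-2}$ of some $t'\in G_{n+1}$, so $S(t)\geq2^{-n-2}$.

Let $m_0$ be the unit mass on $G_0$, and put
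\[ m_{n+1}(t'):=\sum_{t\in G_n}m_n(t)\,\frac{p(t,t')}{S(t)\vee2^{-n-2}}. \]
If $m_n(t)>0$, then $d_K(t)<2^{-n}$. Hence $m_n(t)S(t)/(S(t)\vee2^{-n-2})=m_n(t)$, since a strict inequality is impossible. So the total mass stays $1$, and after stage $n$ mass moves by at most $2^{-n+2}$ altogether. It follows that $\mu(f):=\lim_n\sum_tm_n(t)f(t)$ exists, and that $\mu(f)\leq\sup_Kf$.

Suppose $f\geq0$ and $\sup_Kf>2\delta>0$. Take $n$ such that $f$ varies by at most $\delta$ over distances up to $2^{-n+3}$, and a rational $z\in I^2$ with $f(z)>2\delta$ and $d_K(z)<2^{-n-1}$. For $k\leq n$ take $t_k\in G_k$ within $2^{-k-1}$ of $z$. Then $d_K(t_k)<2^{-k}$, and $p(t_k,t_{k+1})>0$ for $k<n$. Hence $m_n(t_n)>0$. This mass stays within $2^{-n+3}$ of $z$, so $\mu(f)\geq\delta m_n(t_n)>0$.
\end{proof}

\begin{theorem}\label{thm:operators}
The following are equivalent:
\begin{enumerate}[1.]
\item Cantor's theorem \Can;
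\item every separable commutative C*-algebra of normable operators on a Hilbert space satisfies the Gelfand theorem;
\item every normal operator $T$ on a separable Hilbert space, such that all polynomials in $T$ and $T^*$ are normable, has an approximate eigenvalue.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:SY} and the previous subsection give $1\Rightarrow2$.

Assume 2, and apply it to the norm closure of the polynomials in $T$ and $T^*$. Take $\sigma\in\Sigma$, and put $\lambda:=\sigma(T)$ and $S:=(T-\lambda)^*(T-\lambda)$. Take $M>0$ with $S\leq M$. Then $\|M-S\|\geq\sigma(M-S)=M$. From $(M-S)^2\leq M(M-S)$ we get
\[ \|(M-S)x\|^2\leq M^2-M\|Tx-\lambda x\|^2 \]
for unit vectors $x$. So $\lambda$ is an approximate eigenvalue.

Assume 3, and let $K$ be a formal compact set in $I^2\subseteq\mathbb C$. Let $H$ be the completion of $C(I^2,\mathbb C)$ for $\langle g,h\rangle:=\mu(g\bar h)$, with $\mu$ as in Lemma~\ref{lem:integral}. It is separable, and $1$ is a unit vector. Let $f\in C(I^2,\mathbb C)$ and $c:=\sup_K|f|^2$. Since $\sup_K((|f|^2-c)|g|^2)\leq0$, we have $\|fg\|^2\leq c\|g\|^2$. If $c'<c$, then $g:=(|f|^2-c')^+$ satisfies $\|g\|>0$ and $\|fg\|^2\geq c'\|g\|^2$. So multiplication by $f$ is a normable operator on $H$.

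In particular, 3 applies to multiplication $T$ by the complex coordinate. Let $\lambda$ be an approximate eigenvalue. The inequality $\mu\leq\sup_K$ also gives $\|Tg-\lambda g\|\geq d_K(\lambda)\|g\|$, so $\lambda$ is a point of $K$. By Theorem~\ref{thm:main}, \Can\ holds.
\end{proof}

\section{Choice}\label{sec:choice}

We now show that none of the implications
\[ \ACb\Rightarrow\Can\Rightarrow\Reg\Rightarrow\W \]
can be reversed, and that \WCC\ does not suffice for the Stone-Yosida theorem. In this section the metatheory is classical, with the axiom of choice.

\begin{theorem}\label{thm:models}
There are Grothendieck toposes in which, respectively,
\begin{enumerate}[1.]
\item \W\ fails;
\item \Can\ holds and \ACb\ fails;
\item \WCC\ holds and \Reg\ fails;
\item \Reg\ holds and \Can\ fails.
\end{enumerate}
\end{theorem}

The first model is the well-known one of Fourman and Hyland~\cite{FH79}. In the topos of Bauer and Hanson~\cite{BH24} the reals are countable, so all the statements of Theorems~\ref{thm:main} and~\ref{thm:operators} are false there. One version of their paper states that the Cauchy and Dedekind reals agree in that topos, which would give a separation like the one in part~4. Our proof does not depend on this.

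\subsection{Topological models}

In sheaves over a space, the reals over an open set are the continuous functions, the rationals are the locally constant rational functions, and an internal sequence is a sequence of sections~\cite{FH79,MM92}.

\begin{proof}[Proof of parts 1--3]
1. Over $\R$ let $r$ be the identity. A binary sequence on an interval around $0$ is constant. Looking at the point $0$ we get $\lambda_n=0$ for all $n$, so $r\leq0$ on the whole interval, which is false.

2. Give $\N$ the cofinite topology. Continuous real functions on open sets are constant, so \Can\ holds. Define inhabited sets $S_n\subseteq\{0,1\}$ by giving $i\in S_n$ the truth value $\N\setminus\{2n+i\}$. A choice function $\gamma$ over a nonempty open set $U$ is constant. So $U$ omits all the numbers $2n+\gamma_n$, which is impossible.

3. Let $X$ be $\R$ with Nj{\aa}stad's topology~\cite{Nja65}, whose open sets are the $U\setminus N$ with $U$ open and $N$ nowhere dense. Here and below, `dense' and `nowhere dense' refer to the usual topology. Every nonempty open subset of $X$ contains an interval. Intervals are connected in $X$, since if $U\setminus N$ and $U'\setminus N'$ are disjoint, then so are $U$ and $U'$. Thus sequences of rationals over an interval are constant, and the identity function is nowhere regular.

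Let $V$ be open in $X$, and let $A_n$ be sheaves over $V$ satisfying the hypothesis of \WCC. The complements $D_n$ in $V$ of the truth values of `$A_n$ is a singleton' are closed in $V$ and pairwise disjoint. Call an open interval in $V$ \emph{good} if every $A_n$ has a section over it.

Every interval $J\subseteq V$ contains a good one. Indeed, if some $D_n$ is dense in a subinterval, then it contains that subinterval. The other $A_m$ are singletons there, and we shrink it until $A_n$ has a section. Otherwise each $D_n\cap J$ is nowhere dense, and hence closed and discrete in $X$. Each of its points then has a neighbourhood that carries a section of $A_n$ and meets $D_n$ only in that point. These sections glue with the unique section over $J\setminus D_n$, so $J$ is good.

Let $O$ be the union of a maximal disjoint family of good intervals. Every $A_n$ has a section over $O$. For $t\in V$ the set $O\cup\{t\}$ is open in $X$, because $V\setminus O$ is nowhere dense. If $t\notin D_n$, the section of $A_n$ extends to $O\cup\{t\}$. At most one $n$ remains, and for it we shrink the neighbourhood once. So there is a choice function near $t$.
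\end{proof}

\subsection{Regular reals}

For part 4 we use a site of compact metrizable spaces. The idea is that choosing a binary expansion of one real uses up only one dimension, whereas \Bit\ uses up infinitely many. The next definition is a variant of strong infinite-dimensionality, and the lemma is a standard argument of dimension theory.

\begin{definition}
Let $Z$ be compact metrizable and $g:Z\to I^\N$ continuous. We call $g$ \emph{$[N,M]$-small} if there are continuous $h_N,\dots,h_M:Z\to I$ such that no $z$ satisfies $h_n(z)=g_n(z)$ for all $N\leq n\leq M$. We call $g$ \emph{small} if for each $N$ it is $[N,M]$-small for some $M\geq N$, and \emph{large} otherwise.
\end{definition}

If $g$ is small, then so is any composite $g\circ p$. The identity of $I^\N$ is large by Brouwer's fixed point theorem.

\begin{lemma}\label{lem:fibre}
If $g$ is large and $f:Z\to I$ is continuous, then $g$ is large on some fibre of $f$.
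\end{lemma}

\begin{proof}
Suppose that $g$ is small on every fibre. If it is $[N,M]$-small on $f^{-1}(t)$, then by Tietze's theorem and compactness it is so on the preimage of a closed neighbourhood of $t$. By compactness of $I$, for each $N$ there is $M$ such that $g$ is $[N,M]$-small on the preimage of every sufficiently short closed interval. In the same way we obtain $M'$ from $M+1$.

Divide $I$ into short consecutive closed intervals. Those in even position are disjoint, so $g$ is $[N,M]$-small on the preimage of their union. Likewise it is $[M+1,M']$-small on the preimage of the union of the others. Extending all the functions $h_n$ to $Z$ shows that $g$ is $[N,M']$-small.
\end{proof}

\begin{proof}[Proof of part 4]
Call a finite family $(Y_i\to X)$ of maps of compact metrizable spaces a \emph{cover} if it is jointly surjective and if, for every $Z\to X$ and every large $g:Z\to I^\N$, the map $g$ is large on one of the pullbacks $Z\times_XY_i$. Covers include the isomorphisms and are stable under pullback and composition, so they define a site. Since continuous surjections of compact Hausdorff spaces are quotient maps, the continuous maps into any fixed space form a sheaf.

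The empty family covers the empty space. By Lemma~\ref{lem:fibre}, a finite family is a cover if there is $f:X\to I$ each of whose fibres lifts continuously to some $Y_i$. In particular, the following are covers: a finite partition into clopen sets; the pair $\{f\leq c\}$, $\{f\geq c\}$ for continuous real $f$; and the pullback of the binary expansion map $2^\N\to I$ along any $f:X\to I$. It follows that the natural and rational numbers at stage $X$ are the locally constant functions, and that the binary sequences are the continuous maps $X\to2^\N$.

The reals at stage $X$ are the continuous functions. Indeed, a continuous $f$ defines a cut, with inequalities read pointwise. This cut is bounded and open by compactness, and located by the second kind of cover. Conversely, let $r$ be a real at stage $X$. Every cover of a point has a section, so $r$ restricts to an ordinary real $f(x)$ at each $x\in X$. For rationals $p<q$, a cover witnessing `$p<r$ or $r<q$' yields two closed sets covering $X$, with $f>p$ on one and $f<q$ on the other. Hence $f$ is continuous. The lower and upper cuts of $r$ are contained in those of $f$, so $r=f$.

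After rational rescaling, every real therefore has a binary expansion on a cover of the third kind. So \Reg\ holds.

Finally, suppose that \Bit\ holds for the sequence of coordinates at stage $I^\N$. Then there is a cover $(g^i:Y_i\to I^\N)$ with a suitable continuous $\gamma:Y_i\to2^\N$ for each $i$. The function $h_n:=1-\gamma_n$ differs from $g^i_n$ at every point, so each $g^i$ is small. This contradicts the definition of a cover, since the identity of $I^\N$ is large.
\end{proof}

\section{Conclusion}

We found the exact strength of the pointwise Stone-Yosida theorem for normable Riesz spaces with any given number of generators.

\begin{center}
\begin{tabular}{l|c|c}
generators & one representation & Stone-Yosida theorem\\ \hline
one & provable & \W\\
two or more, up to countably many & \Can & \Can
\end{tabular}
\end{center}

By Theorem~\ref{thm:models} the three levels in this table are distinct. Coquand and Spitters were thus right that some choice is needed, but dependent choice is much more than is necessary. On the other hand, the roots of $X^2-a$, which they proposed as an example, do not show the full difficulty: \WCC\ provides these roots, but it does not provide representations.

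The two remaining hypotheses cannot be dropped, even in the presence of \Can. Classically \Can\ is a theorem of ZF, while a representation of the Riesz space of simple functions over a Boolean algebra gives an ultrafilter. So separability is needed. For normability, let $r$ be real and take the quotient of $\Q^2$ in which $(1,0)$ vanishes if $r>0$ and $(0,1)$ vanishes if $r<0$. A representation decides whether $r\leq0$ or $r\geq0$, which even dependent choice does not allow. We have not determined the constructive strength of the theorem for normable spaces that are not separable.

\end{document}
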